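# RANDOM WALKS ON WREATH PRODUCTS WITHOUT CHARACTERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Schoolfield's theorem that the independent shuffles random walk on $G\wr S_n$ is close to uniform in $\ell^2$ after $\frac12 n\log n+\frac14 n\log(|G|-1)+cn$ steps. The proof uses no characters or irreducible representations. The Diaconis–Shahshahani bound for random transpositions, which earlier proofs quote, is proved along the way.

*AMS subject classifications.* Primary 60B15, 60J10; secondary 20E22.

*Key words and phrases.* Random walk, wreath product, random transpositions, eigenvalue, return probability.

## 1. Introduction.

Two out of $n$ decks of cards are picked at random, exchanged, and shuffled, and this is done over and over. How much machinery is needed to tell when the whole arrangement is nearly random? We show that counting and the diagonalization of a symmetric matrix are enough.

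The process is a random walk on the wreath product $G\wr S_n$, where $G$ is the group of shuffles of one deck. The main theorem of Schoolfield (2002) says that, for any nontrivial finite group $G$, the normalized $\ell^2$ distance to uniformity is at most a universal constant times $e^{-2c}$ after $\frac12 n\log n+\frac14 n\log(|G|-1)+cn$ steps. His proof uses the irreducible characters of $G\wr S_n$ to reduce the problem to random transpositions on symmetric groups. Fill and Schoolfield (2001) found a simpler and more general reduction, based on conditioning and Möbius inversion.

Both proofs then quote the $\ell^2$ bound of Diaconis and Shahshahani (1981), which holds most of the difficulty. That bound rests on the irreducible representations of $S_n$, a character formula of Frobenius, estimates of dimensions, and a long analysis of a sum over partitions; see Chapter 3D of Diaconis (1988). Saloff-Coste and Zúñiga (2008) obtained a good constant by cutting the sum into three ranges and applying calculus and Stirling's formula. Berestycki, Schramm, and Zeitouni (2011) avoided representations, but their result concerns total variation, which does not control the $\ell^2$ distance.

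Our proof assumes none of these results. It has three steps.

1. The eigenvalues of random transpositions are bounded by choosing an eigenfunction with as much symmetry as possible.
2. The resulting sum is bounded term by term by one convergent series that does not depend on $n$.
3. The group $G$ is brought in by one application of the binomial theorem.

Several ingredients are known. The bounds in Lemma 2.2.1 are those of Diaconis and Shahshahani, and (2.2.3) is Frobenius's formula. The relation (2.2.2) is classical, as Fock's symmetry condition or the simplest Garnir relation. The spaces $V_j$ below form the degree filtration used by Ellis, Friedgut, and Pilpel (2011). A related elementary argument, which averages over cosets and counts functions of few positions, appears in Appendix A.2 of the preprint arXiv:2612.48814. The trace estimate there uses what in our notation is $\beta\le 1-j/n$, which by itself would double the number of steps. We extract the dependence on $c$ from the spectral gap as Saloff-Coste and Zúñiga do. Lemma 3.2.1 is equivalent to Schoolfield's formula (3.6.3), and the idea of conditioning on the touched positions to prove it is Fill and Schoolfield's. Our contribution is the short route through these facts, in particular the estimate (2.3.2), which replaces the analysis by ranges. The price is a very large universal constant.

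Section 2 treats the symmetric group. Section 3 proves the main theorem and then, for completeness, the accompanying lower bounds and total variation bound. We do not consider Schoolfield's paired shuffles variant.

## 2. Random Walk on the Symmetric Group.

### 2.1. Introduction.

Let $P$ be a probability measure on a finite group $\Gamma$ with identity $\mathrm{id}$, and let $U$ be the uniform measure. We write $P^{*k}$ for the $k$-fold convolution, and

$$\|P-U\|_{\rm TV}:=\tfrac12\sum_{w\in\Gamma}|P(w)-U(w)|,\qquad \|P-U\|_2^2:=\sum_{w\in\Gamma}|P(w)-U(w)|^2 .$$

Suppose that $P$ is *symmetric*, meaning that $P(w)=P(w^{-1})$ for all $w$. Then $\sum_w P^{*k}(w)^2=P^{*2k}(\mathrm{id})$. Using the Cauchy–Schwarz inequality and expanding the square, we get

$$4\,\|P^{*k}-U\|_{\rm TV}^2\ \le\ |\Gamma|\,\|P^{*k}-U\|_2^2\ =\ |\Gamma|\,P^{*2k}(\mathrm{id})-1. \tag{2.1.1}$$

So our task is to bound return probabilities.

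Pick $p$ and $q$ independently and uniformly from $[n]:=\{1,\dots,n\}$. Let $R_n$ be the law of the transposition $(p\ q)\in S_n$, where $(p\ p):=\mathrm{id}$. This measure is symmetric. Define

$$Z_n(k):=n!\,R_n^{*2k}(\mathrm{id}),\qquad K:=\sum_{j=0}^\infty\frac{(2j+1)^{3j/4}}{j!}. \tag{2.1.2}$$

By (2.1.1) we have $Z_n(k)\ge1$. The series for $K$ converges because $j!\ge (j/e)^j$. In this notation, the bound of Diaconis and Shahshahani (1981) reads as follows.

**Theorem 2.1.3.** *Let $n\ge1$ and $c>0$, and let $k\ge\frac12 n\log n+cn$ be an integer. Then*

$$Z_n(k)\ \le\ 1+2Ke^{-4c}.$$

We bound the eigenvalues of the walk in Section 2.2 and sum their powers in Section 2.3.

### 2.2. Eigenvalues.

Let $V$ be the space of real functions on $S_n$ with the usual inner product. Each $\sigma\in S_n$ acts orthogonally on $V$ by $(\sigma f)(\pi):=f(\sigma^{-1}\pi)$. The operator

$$M:=\frac1{n^2}\sum_{p,q\in[n]}(p\ q)$$

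is symmetric and commutes with every $\sigma$. Each diagonal entry of $M^{2k}$ equals $R_n^{*2k}(\mathrm{id})$, so $Z_n(k)=\operatorname{tr}M^{2k}$.

For $A\subseteq[n]$, let $S_A$ be the group of permutations fixing every point outside $A$. Call $f$ *$A$-symmetric* if $\sigma f=f$ for all $\sigma\in S_A$. For $0\le j\le n-1$, let $V_j$ be the span of all functions that are $A$-symmetric for some $A$ of size $n-j$. Then

$$\{0\}=:V_{-1}\subseteq V_0\subseteq\cdots\subseteq V_{n-1}=V .$$

Hence $V$ is the orthogonal sum of the spaces $W_j:=V_j\cap V_{j-1}^\perp$, and $W_0$ consists of the constants. If $f$ is $A$-symmetric, then $\sigma f$ is $\sigma(A)$-symmetric. So each $V_j$ and each $W_j$ is stable under $S_n$, and therefore under $M$.

**Lemma 2.2.1.** *For $0\le j\le n-1$ we have $\dim W_j\le n^{2j}/j!$, and every eigenvalue $\beta$ of $M$ on $W_j$ satisfies*

$$\beta\ \le\ 1-\frac{2j}{n}+\frac{j\,(\min\{2j,n\}-2)}{n^2}.$$

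*Proof.* There are $\binom nj\le n^j/j!$ sets $A$ of size $n-j$. For each of them, an $A$-symmetric function is determined by its values on the $n!/(n-j)!\le n^j$ cosets $S_A\pi$. This gives the bound on the dimension.

Let $E$ be the $\beta$-eigenspace of $M$ in $W_j$. It is stable under $S_n$, so the orthogonal projection onto $E$ commutes with $S_n$ and preserves $A$-symmetry. Since $\{0\}\ne E\subseteq V_j$, this projection cannot kill all the functions that span $V_j$. Thus $E$ contains a nonzero $A$-symmetric function with $|A|=n-j$. It contains none with $|A|>n-j$, because $E\perp V_{j-1}$.

Consider the ordered partitions $(A_1,A_2,\dots)$ of $[n]$ for which some nonzero $f\in E$ is $A_r$-symmetric for every $r$. Choose one whose list of block sizes $(\lambda_1,\lambda_2,\dots)$ is lexicographically largest, and fix a corresponding $f$. Singleton blocks impose no condition, so the previous paragraph shows that $\lambda_1=n-j$ and that every $\lambda_s$ is at most $n-j$.

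We claim that

$$f+\sum_{p\in A_r}(p\ q)f=0\qquad\text{whenever } r<s \text{ and } q\in A_s. \tag{2.2.2}$$

Call the left side $g$, and put $B:=A_r\cup\{q\}$. The identity and the transpositions $(p\ q)$ with $p\in A_r$ represent the left cosets of $S_{A_r}$ in $S_B$. Hence $\lambda_r!\,g=\sum_{\sigma\in S_B}\sigma f$, so $g$ is a $B$-symmetric element of $E$. It is also $A_i$-symmetric for $i<r$, since $A_i$ is disjoint from $B$. If $g$ were nonzero, then $(A_1,\dots,A_{r-1},B)$ followed by singletons would contradict our choice of partition. This proves (2.2.2).

Now apply $n^2M$ to $f$. A pair $p,q$ within one block contributes $f$. The pairs in different blocks are summed by (2.2.2), which gives $-2f$ for each $r<s$ and each $q\in A_s$. Therefore

$$n^2\beta=\sum_s\lambda_s^2-2\sum_s(s-1)\lambda_s. \tag{2.2.3}$$

The sizes $\lambda_2,\lambda_3,\dots$ add up to $j$, so each is at most $\min\{j,n-j\}$. It follows that

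$$n^2\beta\ \le\ (n-j)^2+\sum_{s\ge2}\lambda_s(\lambda_s-2)\ \le\ (n-j)^2+j\,(\min\{j,n-j\}-2).$$

Since $j+\min\{j,n-j\}=\min\{2j,n\}$, this is the stated bound. $\square$

### 2.3. Analysis of the Random Transpositions Walk.

*Proof of Theorem 2.1.3.* Since $Z_1(k)=1$, we may take $n\ge2$. All sums over eigenvalues are taken with multiplicity.

Let $D$ be multiplication by the sign function on $S_n$. Then $D(p\ q)D^{-1}=-(p\ q)$ for $p\neq q$, so $DMD^{-1}=\frac2nI-M$. Thus the map $\beta\mapsto\frac2n-\beta$ preserves the spectrum of $M$, with multiplicities. As $M$ is an average of orthogonal operators, every eigenvalue is at most $1$, and hence at least $\frac2n-1$. On $W_j$ with $j\ge1$, Lemma 2.2.1 gives $\beta\le1-\frac{2j}n+\frac jn\cdot\frac{2j-2}{n}\le1-\frac2n$. So

$$|\beta|\le e^{-2/n}\qquad\text{for every eigenvalue $\beta$ of $M$ on } W_0^\perp. \tag{2.3.1}$$

Next let $\beta$ be a positive eigenvalue on $W_j$, and put

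$$x:=j/n,\qquad y:=\min\{2x,1\},\qquad u:=x(2-y).$$

Lemma 2.2.1 gives $\beta\le1-u$. Since $u\ge x\ge y/2$, we have $u^2\ge xy/2$, and so

$$\log\beta\ \le\ -u-\tfrac12u^2\ \le\ -2x+\tfrac34xy .$$

Since $0\le y\le1$, Bernoulli's inequality gives $n^y\le1+y(n-1)\le2j+1$. Therefore

$$n^{2j}\,\beta^{\,n\log n}\ \le\ (n^y)^{3j/4}\ \le\ (2j+1)^{3j/4}. \tag{2.3.2}$$

Together with $\dim W_j\le n^{2j}/j!$, this shows that $\sum_{\beta>0}\beta^{\,n\log n}\le K$.

The map $\beta\mapsto\frac2n-\beta$ sends each negative eigenvalue to a positive one of larger absolute value. Hence $\sum_\beta|\beta|^{n\log n}\le2K$. Finally, $2k\ge n\log n+2cn$, so (2.3.1) gives

$$Z_n(k)-1=\sum_{\beta\text{ on }W_0^\perp}|\beta|^{2k}\ \le\ e^{-4c}\sum_\beta|\beta|^{n\log n}\ \le\ 2Ke^{-4c}.\qquad\square$$

## 3. Random Walk on the Wreath Product.

### 3.1. Introduction.

Let $G$ be a finite group with $|G|\ge2$. The *wreath product* $G\wr S_n$ is the set $G^n\times S_n$ with the multiplication

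$$(\vec v;\sigma)(\vec x;\pi):=(v_1x_{\sigma^{-1}(1)},\dots,v_nx_{\sigma^{-1}(n)};\ \sigma\pi).$$

One step of the *independent shuffles* walk is generated as follows. Pick $p$ and $q$ independently and uniformly from $[n]$. Let $\vec v\in G^n$ have independent uniform entries at the positions in the set $\{p,q\}$, and identity entries elsewhere. The step is $(\vec v;(p\ q))$.

We denote the law of this step by $P$; it is the measure (3.1.1) of Schoolfield (2002). Inverting a step exchanges and inverts $v_p$ and $v_q$, so $P$ is symmetric. From now on $U$ is the uniform measure on $G\wr S_n$. Our goal is the following result, which is Theorem 3.1.3 of Schoolfield (2002).

**Theorem 3.1.1.** *There is a universal constant $b$ with the following property. If $n\geq1$, $c>0$, and $k\ge\frac12n\log n+\frac14n\log(|G|-1)+cn$ is an integer, then*

$$\|P^{*k}-U\|_{\rm TV}\ \le\ \tfrac12\,(|G|^n\,n!)^{1/2}\,\|P^{*k}-U\|_2\ \le\ be^{-2c}.$$

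We compute the return probability in Section 3.2 and prove the theorem in Section 3.3. Section 3.4, which the proof does not need, contains the complementary bounds.

### 3.2. Return Probabilities.

Let $(X_t;Y_t)$ be the product of $t$ independent steps, each multiplied on the left. Let $H_t\subseteq[n]$ be the set of positions *touched*, that is, chosen as $p$ or $q$ in one of these steps.

Condition on all the chosen pairs $(p,q)$; these determine $Y_t$ and $H_t$. A step replaces the entries of $X$ at the chosen positions by fresh independent uniform elements of $G$, and it changes no other entry. By induction on $t$, the entries of $X_t$ at positions in $H_t$ are conditionally independent and uniform, and the others equal the identity.

**Lemma 3.2.1.** *For every integer $k\ge1$,*

$$|G|^n\,n!\,P^{*2k}(\mathrm{id})=\sum_{i=0}^{n-1}\binom ni\frac{n!}{(n-i)!}\,(|G|-1)^i\Big(1-\frac in\Big)^{4k}Z_{n-i}(k).$$

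*Proof.* Write $H:=H_{2k}$ and $Y:=Y_{2k}$. Given the pairs, $X_{2k}$ is the identity with probability $|G|^{-|H|}$. The binomial theorem gives $|G|^{n-|H|}=\sum_{J\subseteq[n]\setminus H}(|G|-1)^{|J|}$. Hence

$$|G|^nP^{*2k}(\mathrm{id})=\mathbb E\big[\,|G|^{n-|H|}\,\mathbf 1\{Y=\mathrm{id}\}\big]=\sum_{J\subseteq[n]}(|G|-1)^{|J|}\ \mathbb P\{H\cap J=\emptyset,\ Y=\mathrm{id}\}.$$

If $|J|=i$, then all $4k$ chosen positions avoid $J$ with probability $(1-i/n)^{4k}$. This is zero for $i=n$. For $i<n$, given that the positions avoid $J$, they are independent and uniform on $[n]\setminus J$. The conditional probability that $Y=\mathrm{id}$ is then $Z_{n-i}(k)/(n-i)!$. Summing over $J$ and multiplying by $n!$ gives the formula. $\square$

### 3.3. Analysis of the Independent Shuffles Walk.

*Proof of Theorem 3.1.1.* Put $\varepsilon:=e^{-4c}<1$. For $1\le m\le n$ we have $k\ge\frac12m\log m+cm$, so $Z_m(k)\le1+2K\varepsilon$ by Theorem 2.1.3. The coefficient of $Z_{n-i}(k)$ in Lemma 3.2.1 is at most

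$$\frac1{i!}\Big[n^2(|G|-1)\,e^{-4k/n}\Big]^i\ \le\ \frac{\varepsilon^i}{i!}.$$

Using $e^\varepsilon-1\le\varepsilon e^\varepsilon$, we obtain

$$|G|^n\,n!\,P^{*2k}(\mathrm{id})-1\ \le\ (1+2K\varepsilon)e^{\varepsilon}-1\ \le\ (2K+1)\,e\,\varepsilon .$$

By (2.1.1), the theorem holds with $b=\frac12\sqrt{(2K+1)e}$. $\square$

### 3.4. Lower Bounds and Total Variation.

The $\ell^2$ lower bound of Schoolfield (2002) can be read off from Lemma 3.2.1. Let $n\ge2$ and $k\ge1$. Keeping only the terms $i=0$ and $i=1$, and using $Z_m(k)\ge1$, we find

$$|G|^n\,n!\,\|P^{*k}-U\|_2^2\ \ge\ n^2(|G|-1)\Big(1-\frac1n\Big)^{4k}. \tag{3.4.1}$$

Since $1-\frac1n\ge e^{-1/(n-1)}$, the right side is at least $e^{4c}$ whenever $k\le(n-1)\big[\frac12\log n+\frac14\log(|G|-1)-c\big]$.

In total variation the size of $G$ plays no role. The next result recovers Theorem 3.6.4 of Schoolfield (2002) and the matching lower bound. For part (a) we follow his argument, and for part (b) we use the classical count of untouched cards.

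**Theorem 3.4.2.** *Let $n\ge2$ and $c>0$, and let $k\geq0$ be an integer.*

*(a) If $k\ge\frac12n\log n+cn$, then $\|P^{*k}-U\|_{\rm TV}\le\big(1+\sqrt{K/2}\,\big)e^{-2c}$.*

*(b) If $k\le\frac12n\log n-cn$, then $\|P^{*k}-U\|_{\rm TV}\ge1-12e^{-2c}$.*

*Proof.* Let $N:=n-|H_k|$ be the number of untouched positions. Its mean is $\mu:=n(1-\frac1n)^{2k}$.

(a) Let $P'$ be the product of the uniform measure on $G^n$ with $R_n^{*k}$. Given any sequence of pairs with $N=0$, the vector $X_k$ is uniform on $G^n$. Hence

$$\|P^{*k}-P'\|_{\rm TV}\le\mathbb P\{N>0\}\le\mu\le e^{-2c}.$$

By (2.1.1) for $R_n$ and Theorem 2.1.3,

$$\|P'-U\|_{\rm TV}\le\tfrac12(Z_n(k)-1)^{1/2}\le\sqrt{K/2}\;e^{-2c}.$$

Adding these two bounds proves (a).

(b) Two given positions are both untouched with probability $(1-\frac2n)^{2k}\le(1-\frac1n)^{4k}$, so $\operatorname{Var}N\le\mu$. Let $F$ be the set of $(\vec x;\pi)$ for which $\pi$ has at least $\mu/2$ fixed points. Since $Y_k$ fixes every untouched position, Chebyshev's inequality gives $P^{*k}(F)\ge1-4/\mu$. A uniform permutation has one fixed point on average, so Markov's inequality gives $U(F)\le2/\mu$. Finally,

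$$\mu\ \ge\ ne^{-2k/(n-1)}\ \ge\ n^{-1/(n-1)}e^{2c}\ \ge\ \tfrac12e^{2c}.$$

Therefore $P^{*k}(F)-U(F)\ge1-6/\mu\ge1-12e^{-2c}$. $\square$

The table collects the step counts, with the terms in $c$ omitted. They apply to every nontrivial finite group $G$.

| metric | bound | number of steps | reference |
|---|---|---|---|
| $\ell^2$ | sufficient | $n\big[\frac12\log n+\frac14\log(\lvert G\rvert-1)\big]$ | Theorem 3.1.1 |
| $\ell^2$ | necessary | $(n-1)\big[\frac12\log n+\frac14\log(\lvert G\rvert-1)\big]$ | (3.4.1) |
| TV | sufficient | $\frac12n\log n$ | Theorem 3.4.2(a) |
| TV | necessary | $\frac12n\log n$ | Theorem 3.4.2(b) |
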